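\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ek}{\mathbb E_k}
\newcommand{\Pk}{\mathbb P_k}
\newcommand{\Mk}{\mathbb M_k}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\Rel}{\mathcal R(\sigma)}
\newcommand{\Rels}{\mathcal R_*(\sigma)}
\newcommand{\EM}[1]{\mathsf{EM}(#1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\lop}{\widehat H}
\newcommand{\earr}[1]{\Rrightarrow_{\exists #1}}
\newcommand{\parr}[1]{\Rrightarrow_{+ #1}}
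\newcommand{\ceq}[1]{\equiv_{\# #1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title{Exact conditions for composition methods in logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an operation with a Kleisli law between game comonads preserves equivalence in the full logic. Jakl, Marsden and Shah proved that it does so if it preserves embeddings and paths admit minimal decompositions. We show that neither assumption is needed. For a class of comonads containing the Ehrenfeucht--Fra\"iss\'e, pebbling and modal comonads, the Feferman--Vaught--Mostowski (FVM) theorem holds if and only if duplicating the elements of the arguments does not change the theory of the result.

The proof rests on a normal form: two structures are back-and-forth equivalent precisely when large blow-ups of them are isomorphic in the Kleisli category. Similar normal forms give FVM theorems for the existential fragments and for the positive fragments, the latter answering a question of the same authors. Over arbitrary base categories, we prove that minimality and preservation of embeddings can be deleted from their theorem whenever the coalgebras form arboreal categories.

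As illustrations we treat transitive closure and, uniformly in the logic, reduced products. For both operations the earlier hypotheses fail for every choice of Kleisli law.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{composition theorem} states that the theory of a compound structure depends only on the theories of its parts. Results of this kind go back to Mostowski~\cite{Mos52} and to Feferman and Vaught~\cite{FV59}, and they underlie many algorithmic uses of logic~\cite{Mak04}. Given an operation $H$ and a way $\rhd$ of comparing structures, we say that $H$ satisfies the \emph{Feferman--Vaught--Mostowski (FVM) theorem for $\rhd$} if, for all families $\vec A=(A_i)_{i\in I}$ and $\vec B=(B_i)_{i\in I}$,
\begin{equation}\label{eq:fvm}
  A_i \rhd B_i \text{ for all } i \qquad\text{implies}\qquad H(\vec A)\rhd H(\vec B).
\end{equation}

\emph{Game comonads}~\cite{ADW17,AS21} make it possible to study~\eqref{eq:fvm} for many logics at once. The comonads $\Ek$, $\Pk$ and $\Mk$ describe, respectively, logic of quantifier rank $k$, logic with $k$ variables and modal logic of depth $k$. Each such comonad $\C$ comes with relations $\equiv_\C$, $\ceq\C$, $\earr\C$ and $\parr\C$, which correspond to the full logic, its counting extension, its existential fragment and its positive (negation-free) fragment.

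Jakl, Marsden and Shah~\cite{JMS25} considered~\eqref{eq:fvm} with a comonad $\C_i$ for the $i$th argument and a comonad $\D$ for the result. They showed that a \emph{Kleisli law} $\D\circ H\Rightarrow H\circ\prod_i\C_i$ yields the FVM theorem for counting logic. Their main result, \cite[Theorem~6.9]{JMS25}, reaches the full logic under three more assumptions: the category of $\D$-coalgebras has equalisers, $H$ preserves embeddings, and every path in a composite coalgebra has a \emph{minimal} decomposition into paths of the components. These assumptions are only sufficient, and we shall see that they exclude familiar operations. The case of positive fragments was left open~\cite[Remark~7.2]{JMS25}.

We replace the three assumptions by a single one which is also necessary. For a cardinal $\lambda\geq1$, the \emph{blow-up} $A[\lambda]$ is obtained by replacing every element of $A$ with $\lambda$ indistinguishable copies. The logics above have no equality symbol, so they do not separate $A$ from $A[\lambda]$. It turns out that these trivial pairs are the only ones on which an FVM theorem has to be tested.

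\begin{thm}\label{t:main}
Let $\C_i$ $(i\in I)$ and $\D$ be concrete game comonads in the sense of Definition~\ref{d:concrete}, for instance any of $\Ek$, $\Pk$ and $\Mk$. Let $H$ be a functor admitting a Kleisli law.
\begin{enumerate}
\item $H$ satisfies the FVM theorem for the full logic if and only if $H(\vec A[\lambda])\equiv_\D H(\vec A)$ for all $\vec A$ and $\lambda$.
\item If $H$ preserves embeddings, it satisfies the FVM theorem for the existential fragment if and only if $H(\vec A[\lambda])$ and $H(\vec A)$ are always related by $\earr\D$ in both directions.
\item If each of the comonads is an Ehrenfeucht--Fra\"iss\'e or pebbling comonad and $H$ preserves surjections, it satisfies the FVM theorem for the positive fragment if and only if $H(\vec A[\lambda])$ and $H(\vec A)$ are always related by $\parr\D$ in both directions.
\end{enumerate}
The three conditions on blow-ups hold whenever $H$ preserves strong surjections, that is, surjective homomorphisms which reflect relations.
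\end{thm}

Preservation of strong surjections involves no paths or coalgebras, and it does not depend on the Kleisli law. Only the existence of the law matters. Item~(3) has a version covering $\Mk$ as well (Theorem~\ref{t:positive}), and examples show that the assumptions on $H$ in (2) and (3) cannot be omitted. Equality can be added afterwards in the usual way (Remark~\ref{r:equality}).

Blow-ups refer to elements, whereas \cite[Theorem~6.9]{JMS25} allows arbitrary base categories. In that setting we prove a second result, Theorem~\ref{t:support}. If the $\C_i$-coalgebras form arboreal categories, then both preservation of embeddings and minimality can be deleted from the hypotheses. Some assumption on the coalgebras is unavoidable here (Example~\ref{ex:poset}).

Section~\ref{s:prelim} fixes notation and lists the results we quote. Section~\ref{s:tree} deals with arbitrary base categories. Section~\ref{s:blowup} proves the normal forms, and Sections~\ref{s:full}, \ref{s:exist} and~\ref{s:pos} derive from them the three parts of Theorem~\ref{t:main}. Section~\ref{s:pos} also characterises the liftings which preserve bijections, which is the form in which the question on positive fragments was posed. Section~\ref{s:apps} contains the applications.

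\subsection*{Related Work}
The framework, the two liftings of an operation and the calculus of heteromorphisms are all taken from~\cite{JMS25}. Kleisli laws whose liftings preserve open pathwise-embeddings are called \emph{smooth} in~\cite{JMS22}. Arboreal categories are due to Abramsky and Reggio~\cite{AR23}, and their axioms were recently amended by Jakl and Reggio~\cite{JR26}. The comonadic description of existential and positive fragments is due to Abramsky, Laure and Reggio~\cite{ALR25}.

Several of our tools have precedents. The use of sections in Section~\ref{s:tree} is close to the \emph{locally invertible pairs} of Abramsky and Shah~\cite{AS18}, and our axiom (S) is modelled on supports in nominal sets~\cite{Pit13}. The view of open pathwise-embeddings as maps which lift against monomorphisms is in the spirit of Reggio's model category for modal logic~\cite{Reg23}. Multiplying successors so as to turn bisimilarity into isomorphism is a standard device in modal logic, see the expansions of Janin and Walukiewicz~\cite{JW96} and the analysis in~\cite{Ven14}. The case $\C=\Mk$ of Theorem~\ref{t:normal}(1) should therefore be regarded as known. Strong surjections are the basic maps of equality-free model theory~\cite{CDJ96}. Our contribution is to obtain the normal forms uniformly in the comonad, and to draw from them exact composition theorems.

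\section{Preliminaries}\label{s:prelim}

\subsection{Structures and comonads}
We write $\Rel$ for the category of structures in a relational signature $\sigma$ and their homomorphisms, and $\Rels$ for its pointed variant. Arities are positive. Structures may be infinite and, in $\Rel$, empty. We use the axiom of choice freely. A homomorphism is \emph{strong} if it reflects all relations, and an \emph{embedding} if it is also injective.

For a comonad $(\C,\eps,\delta)$ on a category $\CC$, we write $\EM\C$ for its category of coalgebras and $U\dashv F$ for the forgetful and cofree functors. The comonad to which $U$ and $F$ belong will be clear from their arguments. For $g\colon\C A\to B$, the \emph{coextension} $g^*\colon FA\to FB$ is the unique coalgebra morphism with $\eps\circ g^*=g$. We identify the Kleisli category with the category of cofree coalgebras.

We recall three comonads and their coalgebras from~\cite{ADW17,AS21}.
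\begin{itemize}
\item The elements of $\Ek A$ are the non-empty words over $A$ with at most $k$ letters. Words are related if they are pairwise comparable in the prefix order and their last letters are related in $A$. Coalgebras are structures with a forest order whose chains have at most $k$ elements, such that related elements are comparable.
\item The elements of $\Pk A$ are the non-empty finite words over $\{1,\dots,k\}\times A$. The first component of a letter is its \emph{pebble}. Relations are defined as for $\Ek$, with the extra requirement that the last pebble of a word in the tuple is not used again in any longer word of the tuple. Coalgebras are forest-ordered structures with a pebble assigned to each element, subject to the corresponding conditions on related elements.
\item For a signature of unary and binary symbols, $\Mk A$ is the unravelling of the pointed structure $A$ to depth $k$. Coalgebras are trees of depth at most $k$ rooted at the point. Binary relations hold only from a parent to a child, and exactly one holds for each such pair.
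\end{itemize}
In all three cases the counit returns the last element visited. Coalgebra morphisms are the homomorphisms which preserve roots, the parent--child relation and, for $\Pk$, pebbles.

\subsection{Path categories}
As in~\cite{JMS25}, a \emph{path category} is a category with a proper factorisation system into \emph{quotients} and \emph{embeddings}, together with a class of objects called \emph{paths}. Quotients are epic and embeddings are monic. Both classes are closed under composition, and their intersection consists of the isomorphisms. Equalisers are embeddings. If $g\circ f$ is an embedding then so is $f$; in particular, split monomorphisms are embeddings.

We write $g\pitchfork f$ if, whenever $f\circ u=v\circ g$, there is a \emph{filler} $d$ with $d\circ g=u$ and $f\circ d=v$. A \emph{path embedding} is an embedding whose domain is a path. A morphism $f$ is a \emph{pathwise-embedding} if $f\circ e$ is an embedding for each path embedding $e$. It is \emph{open} if a filler exists whenever $f\circ u=v\circ g$ and $u,v,g$ are path embeddings. If $\EM\C$ is a path category, we put
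\begin{itemize}
\item $A\ceq\C B$ if $FA\cong FB$,
\item $A\equiv_\C B$ if there is a span $FA\leftarrow Z\to FB$ of open pathwise-embeddings,
\item $A\earr\C B$ if there is a pathwise-embedding $FA\to FB$.
\end{itemize}

If a comonad on $\Rel$ or $\Rels$ preserves embeddings, then the surjective coalgebra morphisms and those which are embeddings of structures form a proper factorisation system \cite[Lemma~5.5]{JMS25}. We always use this one. For $\Ek$, $\Pk$ and $\Mk$ the paths are the coalgebras whose order is a finite chain, including the empty coalgebra in the first two cases. The relations above then have the logical meaning described in the introduction, for infinitary logic without equality, and for finite structures in the case of counting~\cite{AS21,ALR25}.

\subsection{Kleisli laws and liftings}\label{s:laws}
Throughout, $I$ is a set, $\C_i$ and $\D$ are comonads on categories $\CC_i$ and $\CD$, and $H\colon\prod_{i\in I}\CC_i\to\CD$ is a functor. We say that $H$ \emph{preserves} a class of morphisms if $H(\vec f)$ is in the class whenever all $f_i$ are. In an FVM theorem, the relation is that of $\C_i$ in the $i$th hypothesis of~\eqref{eq:fvm} and that of $\D$ in the conclusion.

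A \emph{Kleisli law} is a natural transformation $\kappa_{\vec A}\colon\D H(\vec A)\to H(\C\vec A)$, where $\C\vec A=(\C_iA_i)_i$, such that
\[
  H(\vec\eps)\circ\kappa=\eps
  \qquad\text{and}\qquad
  H(\vec\delta)\circ\kappa=\kappa\circ\D(\kappa)\circ\delta .
\]
For coalgebra morphisms $f_i\colon FA_i\to FB_i$, set $H'(\vec f)=(H(\vec\eps)\circ H(U\vec f)\circ\kappa)^*\colon FH(\vec A)\to FH(\vec B)$. By \cite[Section~4.2]{JMS25}, this \emph{Kleisli lifting} is a functor, and
\begin{equation}\label{eq:kl}
  H'(F\vec w)=FH(\vec w),
  \qquad\qquad
  \kappa_{\vec B}\circ UH'(\vec f)=H(U\vec f)\circ\kappa_{\vec A}
\end{equation}
for all $w_i\colon A_i\to B_i$ and all $f_i$ as above. Functors preserve isomorphisms, so $H$ satisfies the FVM theorem for $\ceq{}$ \cite[Theorem~4.5]{JMS25}.

Given coalgebras $Y=(B,\beta)$ and $X_i=(A_i,\alpha_i)$, a \emph{heteromorphism} from $Y$ to $\vec X$ is a morphism $g\colon B\to H(\vec A)$ with $H(\vec\alpha)\circ g=\kappa\circ\D(g)\circ\beta$. The next result is not needed for Theorem~\ref{t:main}.

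\begin{prop}[{\cite[Theorem~5.8, Propositions~6.3 and~6.4]{JMS25}}]\label{p:lift}
Let $\kappa$ be a Kleisli law and suppose that $\EM\D$ has equalisers.
\begin{enumerate}
\item There is a functor $\lop\colon\prod_i\EM{\C_i}\to\EM\D$ with a natural transformation $\iota\colon\lop(\vec X)\to FH(U\vec X)$, whose components are equalisers of the pairs $\kappa^*,FH(\vec\alpha)\colon FH(U\vec X)\to FH(\C U\vec X)$. Moreover, $\lop(F\vec A)\cong FH(\vec A)$ naturally in $\vec A$.
\item There is a bijection $e\mapsto e^\#$ from coalgebra morphisms $Y\to\lop(\vec X)$ to heteromorphisms from $Y$ to $\vec X$, and $(\lop(\vec u)\circ e)^\#=H(U\vec u)\circ e^\#$.
\end{enumerate}
\end{prop}

For comparison we recall two axioms of~\cite{JMS25}. Axiom (S2$''$) asks that every heteromorphism from a path to $\vec X$ factors through $H(U\vec e)$ for some path embeddings $e_i\colon P_i\emb X_i$. Axiom (S2$'$) asks for a minimal such $\vec e$, meaning that each $e_i$ factors through the $i$th member of any other such family. Theorem~6.9 of~\cite{JMS25} derives the FVM theorem for $\equiv$ from equalisers in $\EM\D$, preservation of embeddings by $H$, and (S2$'$).

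\section{Tree-like categories and path supports}\label{s:tree}

Minimal decompositions are used in~\cite{JMS25} to show that $\lop$ preserves openness. We avoid them by expressing openness through sections, which every functor preserves.

\subsection{Tree-like categories}
For an object $X$ of a path category, let $TX$ be the collection of path embeddings into $X$ up to isomorphism, ordered by factorisation. We call its members \emph{nodes}, and choose a representative $e_x\colon P_x\emb X$ of each node $x$. For $x\le y$, let $e_{xy}$ be the morphism with $e_y\circ e_{xy}=e_x$.

If quotients of paths are paths, then each $f\colon X\to Y$ acts on nodes. The node $f(x)$ is determined by the factorisation
\[
  f\circ e_x=e_{f(x)}\circ f_x,\qquad f_x\colon P_x\to P_{f(x)}\text{ a quotient}.
\]
This action is functorial and monotone. Cancelling the monomorphism $e_{f(y)}$ gives
\begin{equation}\label{eq:nat}
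  f_y\circ e_{xy}=e_{f(x)f(y)}\circ f_x\qquad\text{for }x\le y .
\end{equation}
Embeddings are injective on nodes, and $f$ is a pathwise-embedding exactly when every $f_x$ is an isomorphism.

\begin{defi}
A path category is \emph{tree-like} if the following hold.
\begin{enumerate}
\item[\textbf{(T1)}] Quotients of paths are paths.
\item[\textbf{(T2)}] Each $TX$ is a tree, that is, a set with a least element in which the predecessors of any element form a finite chain. Every morphism $f$ sends the root to the root, and children of $x$ to children of $f(x)$.
\item[\textbf{(T3)}] The morphisms $e_x$ exhibit $X$ as the colimit of the diagram $(P_x,e_{xy})$.
\end{enumerate}
\end{defi}

\begin{exa}\label{ex:treelike}
For a coalgebra of $\Ek$, $\Pk$ or $\Mk$, the nodes are the principal down-sets of the forest order, together with the empty set in the first two cases. This gives (T1) and (T2). Axiom (T3) holds because every related tuple lies in a principal down-set.

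More generally, every arboreal category is tree-like. Axioms (T1) and (T2) are \cite[Lemma~3.5 and Theorem~3.11]{AR23}, and (T3) is part of the definition. These facts remain valid for the amended definition of~\cite{JR26}.
\end{exa}

Write $\ch(x)$ for the set of children of a node $x$. A morphism $f$ in a tree-like category is a \emph{bijection} if it is bijective on nodes. We call it a \emph{fibration} if it maps $\ch(x)$ onto $\ch(f(x))$ for every $x$. Fibrations compose, they are surjective on nodes, and they include the bijections. For our three comonads, bijections are just the bijective coalgebra morphisms. Following~\cite{ALR25} and \cite[Remark~7.2]{JMS25}, we put
\begin{itemize}
\item $A\parr\C B$ if there is a diagram $FA\xleftarrow{f}Z_1\xrightarrow{h}Z_2\xrightarrow{g}FB$ in which $f$ and $g$ are open pathwise-embeddings and $h$ is a bijection.
\end{itemize}

\subsection{Lifting properties}
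We work in a fixed tree-like category.

\begin{lem}\label{l:rlp}
Let $f\colon X\to Y$ be a morphism.
\begin{enumerate}
\item If $q\pitchfork f$ for every quotient $q$ between paths, then $f$ is a pathwise-embedding.
\item $f$ is an open pathwise-embedding if and only if $g\pitchfork f$ for every morphism $g$ between paths.
\item If $f$ is an open pathwise-embedding, then it is a fibration.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A filler $d$ for $f\circ e_x=e_{f(x)}\circ f_x$ satisfies $d\circ f_x=e_x$. Hence the quotient $f_x$ is an embedding, and so an isomorphism.

(2) The ``if'' direction follows from (1) and the definition of openness. Conversely, suppose that $f\circ u=v\circ g$. Factor $u=e\circ q$ and $v=m\circ q'$, where $q,q'$ are quotients and, by (T1), $e,m$ are path embeddings. Since $q\pitchfork m$, there is $g'$ with $g'\circ q=q'\circ g$ and $m\circ g'=f\circ e$. As $f\circ e$ is an embedding, so is $g'$. Openness gives $d$ with $d\circ g'=e$ and $f\circ d=m$. Then $d\circ q'$ is the required filler.

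(3) Let $y=f(x)$ and $y'\in\ch(y)$. Take a filler $d$ for $f\circ e_x=e_{y'}\circ(e_{yy'}\circ f_x)$. Since $f\circ d=e_{y'}$, the morphism $d$ is a path embedding. It represents a node $x'\geq x$ with $f(x')=y'$. Heights are preserved by (T2), so $x'\in\ch(x)$.
\end{proof}

\begin{lem}\label{l:ext}
If $f$ is an open pathwise-embedding and $j$ is an embedding, then $j\pitchfork f$.
\end{lem}
\begin{proof}
Let $j\colon X\emb Y$ and $f\colon Z\to W$, and suppose that $f\circ u=v\circ j$. We define morphisms $d_y\colon P_y\to Z$ with $f\circ d_y=v\circ e_y$, by induction on the height of $y\in TY$, using Lemma~\ref{l:rlp}(2).

If $y=j(x)$, then $x$ is unique. Let $d_y$ be a filler for $f\circ(u\circ e_x)=(v\circ e_y)\circ j_x$, so that $d_y\circ j_x=u\circ e_x$. Otherwise $y$ is not the root, and it has a parent $y_0$. Let $d_y$ be a filler for $f\circ d_{y_0}=(v\circ e_y)\circ e_{y_0y}$.

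We claim that $d_y\circ e_{y_0y}=d_{y_0}$ whenever $y_0$ is the parent of $y$. In the second case this holds by construction. In the first case $y_0=j(x_0)$ for the parent $x_0$ of $x$, and~\eqref{eq:nat} gives
\[
  d_y\circ e_{y_0y}\circ j_{x_0}=d_y\circ j_x\circ e_{x_0x}=u\circ e_{x_0}=d_{y_0}\circ j_{x_0}.
\]
The claim follows since $j_{x_0}$ is epic.

By (T3) there is $d\colon Y\to Z$ with $d\circ e_y=d_y$ for all $y$. We have $f\circ d\circ e_y=v\circ e_y$ and $d\circ j\circ e_x=u\circ e_x$ for all nodes. Hence $f\circ d=v$ and $d\circ j=u$, again by (T3).
\end{proof}

\subsection{Weakening the axioms}
We can now replace (S2$'$) and preservation of embeddings by the following condition on a Kleisli law.
\begin{enumerate}
\item[\textbf{(S)}] For every heteromorphism $g$ from a path to $\vec X$, there are path embeddings $e_i\colon P_i\emb X_i$ such that $H(U\vec u)\circ g=g$ for all coalgebra endomorphisms $u_i$ of $X_i$ with $u_i\circ e_i=e_i$.
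\end{enumerate}
If $g$ factors through $H(U\vec e)$, then $\vec e$ has this property. Thus (S2$'$) implies (S2$''$), which implies (S).

\begin{thm}\label{t:support}
Suppose that each $\EM{\C_i}$ is tree-like and that $\EM\D$ is a path category with equalisers. If $H$ has a Kleisli law satisfying \textup{(S)}, then $\lop$ preserves open pathwise-embeddings, and $H$ satisfies the FVM theorem for $\equiv$.
\end{thm}
\begin{proof}
Let $f_i\colon Z_i\to X_i$ be open pathwise-embeddings, put $f=\lop(\vec f)$, and let $e\colon P\emb\lop(\vec Z)$ be a path embedding. Apply (S) to $e^\#$ to obtain $e_i\colon P_i\emb Z_i$. Each $f_i\circ e_i$ is an embedding. Lemma~\ref{l:ext}, applied to the square $f_i\circ e_i=\id\circ(f_i\circ e_i)$, gives $s_i\colon X_i\to Z_i$ with
\[
  f_i\circ s_i=\id\qquad\text{and}\qquad s_i\circ f_i\circ e_i=e_i .
\]
Put $s=\lop(\vec s)$, so that $f\circ s=\id$. By (S) with $u_i=s_i\circ f_i$, and by Proposition~\ref{p:lift}(2), we have $(s\circ f\circ e)^\#=e^\#$. Therefore
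\[
  s\circ f\circ e=e .
\]
It follows that $f\circ e$ is an embedding. Moreover, if $f\circ e=m\circ g$, then $d=s\circ m$ satisfies $f\circ d=m$ and $d\circ g=s\circ f\circ e=e$. So $f$ is an open pathwise-embedding.

Finally, $\lop$ sends spans $FA_i\leftarrow Z_i\to FB_i$ of open pathwise-embeddings to such a span between $\lop(F\vec A)\cong FH(\vec A)$ and $\lop(F\vec B)\cong FH(\vec B)$.
\end{proof}

\begin{exa}[Counterexample]\label{ex:poset}
In arbitrary path categories, minimality cannot be dropped. Let $\CD$ be the poset of subsets of $\{a,b\}$, let $\CC$ consist of the non-empty ones, and let $H$ be the inclusion. Take identity comonads. Let all morphisms be embeddings, and let the paths be the sets with at most one element. Then equalisers exist, $H$ preserves embeddings and (S2$''$) holds.

In $\CC$ the only morphisms between paths are identities, so every morphism is open and $\{a\}\equiv\{a,b\}$. In $\CD$, lifting against the inclusions $\emptyset\subseteq\{x\}$ shows that only identities are open. So the FVM theorem fails.
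\end{exa}

Axiom (S) is still not necessary. Over the empty signature, $\mathbb E_1$ is the identity comonad on sets, and the unary operation $A\mapsto A\times A$ satisfies the FVM theorem. But a pair of distinct elements is not fixed by all the functions which fix one given element. An exact condition requires a different idea.

\section{Blow-ups and the Kleisli category}\label{s:blowup}

A winning strategy in a back-and-forth game matches the moves available in two structures by a relation which is total in both directions. If every move comes in $\lambda$ copies, for $\lambda$ large, the relation can be refined to a bijection. In this section we carry this out for the following class of comonads.

\begin{defi}\label{d:concrete}
A \emph{concrete game comonad} is an embedding-preserving comonad $\C$ on some $\Rel$ or $\Rels$, with a choice of paths such that $\EM\C$ is tree-like and every morphism between paths is injective.
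\end{defi}

The comonads $\Ek$, $\Pk$ and $\Mk$ qualify, by Example~\ref{ex:treelike} and because a height-preserving map on a chain is injective. For the rest of the section, $\C$ is a concrete game comonad.

\subsection{Strong homomorphisms and blow-ups}

\begin{lem}\label{l:strong}
If $w\colon A\to B$ is strong, then $Fw$ is a pathwise-embedding. If $w$ is also surjective, then $Fw$ is open.
\end{lem}
\begin{proof}
Let $g\colon P\to Q$ be a morphism between paths. By adjointness, $g\pitchfork Fw$ if and only if $Ug\pitchfork w$. By Lemma~\ref{l:rlp}, it suffices to prove the latter when $g$ or $w$ is surjective.

Suppose that $w\circ u=v\circ Ug$. As $g$ is injective, we may put $d(g(a))=u(a)$. For $b$ outside the image of $g$, let $d(b)$ be any $w$-preimage of $v(b)$. Then $w\circ d=v$ is a homomorphism and $w$ is strong, so $d$ is a homomorphism. In the pointed case $d$ preserves the point, since $g$ and $u$ do.
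\end{proof}

Let $\lambda\geq1$ be a cardinal. The \emph{blow-up} $A[\lambda]$ has universe $A\times\lambda$, and its relations are those making the projection $p_A\colon A[\lambda]\to A$ strong. If $A$ has a point $a$, the point of $A[\lambda]$ is $(a,0)$. Both $p_A$ and its section $a\mapsto(a,0)$ are strong. By Lemma~\ref{l:strong},
\begin{equation}\label{eq:trivial}
  \text{$A$ and $A[\lambda]$ are related in both directions by each of $\equiv_\C$, $\earr\C$ and $\parr\C$.}
\end{equation}

A \emph{colouring} of a coalgebra $X$ is a function $UX\to\lambda$, which in the pointed case must send the point to $0$. A homomorphism $UX\to A[\lambda]$ is the same thing as a homomorphism $UX\to A$ together with a colouring. So, by adjointness, for every $f\colon X\to FA$ there is a bijection
\begin{equation}\label{eq:colour}
  \{\,j\colon X\to F(A[\lambda])\mid Fp_A\circ j=f\,\}\;\cong\;\{\text{colourings of }X\},
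\end{equation}
compatible with precomposition. It sends $j$ to the second component of $\eps\circ Uj$.

We say that a statement holds \emph{for all large $\lambda$} if it holds for $\lambda=2^\mu$ whenever the cardinal $\mu$ is sufficiently large. Any set of such statements holds simultaneously for all large $\lambda$. A pathwise-embedding $p$ is a \emph{$\lambda$-cover} if, for every node $x$, each child of $p(x)$ has exactly $\lambda$ preimages in $\ch(x)$.

\begin{lem}\label{l:cover}
For all large $\lambda$, the morphism $Fp_A$ is a $\lambda$-cover.
\end{lem}
\begin{proof}
Let $\lambda=2^\mu$ with $\mu\geq|\C A|$ infinite. Since $Fp_A$ is a pathwise-embedding, a node over $y\in T(FA)$ has a representative $j\colon P_y\to F(A[\lambda])$ with $Fp_A\circ j=e_y$. This representative is unique because $e_y$ is monic. Conversely, every $j$ with $Fp_A\circ j=e_y$ is an embedding, and represents a node over $y$.

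By~\eqref{eq:colour}, the nodes over $y$ thus correspond to the colourings of $P_y$. For $y\le y'$, a node over $y$ lies below a node over $y'$ exactly when the first colouring is the restriction of the second along $e_{yy'}$.

Let $y'\in\ch(y)$. The embedding $e_{yy'}$ is not an isomorphism, so it omits $\nu$ elements of $P_{y'}$, where $1\le\nu\le\mu$. Hence every colouring of $P_y$ has exactly $\lambda^\nu=\lambda$ extensions to $P_{y'}$.
\end{proof}

\subsection{Normal forms}
The next lemma turns a span into a single morphism.

\begin{lem}\label{l:match}
Consider a diagram
\[
  X'\xrightarrow{\ p\ }X\xleftarrow{\ f\ }Z\xrightarrow{\ g\ }Y\xleftarrow{\ q\ }Y'
\]
in a tree-like category. Suppose that $f$ is an open pathwise-embedding, $g$ is a fibration, and $p,q$ are $\lambda$-covers for an infinite $\lambda\geq|TZ|$. Then there is a bijection $h\colon X'\to Y'$. If $g$ is a pathwise-embedding, then $h$ can be taken to be an isomorphism.
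\end{lem}
\begin{proof}
By induction on height, we assign to every $x\in TX'$ nodes $z(x)\in TZ$ and $y(x)\in TY'$ such that
\[
  p(x)=f(z(x))\qquad\text{and}\qquad g(z(x))=q(y(x)).
\]
To the root we assign the roots. Suppose that $z=z(x)$ and $y=y(x)$ are defined, and put $S=\ch(z)\times\lambda$. By Lemma~\ref{l:rlp}(3), the map $S\to\ch(f(z))$ given by $(z',\xi)\mapsto f(z')$ is surjective. Its fibres have size $\lambda$, because $|\ch(z)|\le\lambda$. The fibres of $p\colon\ch(x)\to\ch(f(z))$ have size $\lambda$ too. So there is a bijection $\ch(x)\cong S$ commuting with the maps to $\ch(f(z))$. In the same way there is a bijection $S\cong\ch(y)$ commuting with the maps to $\ch(g(z))$. If $x'\in\ch(x)$ corresponds to $(z',\xi)\in S$ and to $y'\in\ch(y)$, we set $z(x')=z'$ and $y(x')=y'$.

By construction $z(-)$ is monotone and $y(-)$ is an isomorphism of trees. Since $p$, $f$ and $q$ are pathwise-embeddings, we can define quotients
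\[
  \varphi_x=q_{y(x)}^{-1}\circ g_{z(x)}\circ f_{z(x)}^{-1}\circ p_x\colon\ P_x\to P_{y(x)} .
\]
By~\eqref{eq:nat}, $\varphi_{x'}\circ e_{xx'}=e_{y(x)y(x')}\circ\varphi_x$ whenever $x\le x'$. Axiom (T3) yields $h\colon X'\to Y'$ with $h\circ e_x=e_{y(x)}\circ\varphi_x$. Thus $h(x)=y(x)$ for all $x$, and $h$ is a bijection.

If $g$ is a pathwise-embedding, then every $\varphi_x$ is invertible. In that case $h$ is induced by an isomorphism between the diagrams whose colimits are $X'$ and $Y'$, so it is an isomorphism.
\end{proof}

For the existential fragment we need one fact about elements.

\begin{lem}\label{l:inj}
An injective pathwise-embedding in $\EM\C$ is an embedding.
\end{lem}
\begin{proof}
Regard the paths $P_x$ of a coalgebra as substructures of it. The left adjoint $U$ preserves the colimit in (T3). A connected colimit of structures, pointed or not, is computed on universes, and its relations are the unions of the images of the relations. So every element and every related tuple lies in some $P_x$. Furthermore, $P_x\cap P_y=P_{x\wedge y}$. Indeed, for $a\in P_x$, the least $x_0\le x$ with $a\in P_{x_0}$ does not change when we move along the maps of the diagram, so it depends only on the element $a$ of the colimit.

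Let $j\colon X\to Y$ be an injective pathwise-embedding, and suppose that $R(j(a_1),\dots,j(a_n))$ holds. This tuple lies in some $P_y$. Choose nodes $x_l$ with $a_l\in P_{x_l}$. Then $j(a_l)\in P_{y_l}$, where $y_l=j(x_l)\wedge y$. The nodes $y_l$ lie below $y$, so one of them, say $y_1$, is the largest. Since $y_1\le j(x_1)$, axiom (T2) gives a node $x$ with $j(x)=y_1$. Now $j$ maps $P_x$ isomorphically onto $P_{y_1}$, which contains every $j(a_l)$. By injectivity every $a_l$ lies in $P_x$, and therefore $R(a_1,\dots,a_n)$ holds.
\end{proof}

\begin{thm}\label{t:normal}
Let $\C$ be a concrete game comonad.
\begin{enumerate}
\item $A\equiv_\C B$ if and only if $A[\lambda]\ceq\C B[\lambda]$ for all large $\lambda$.
\item $A\parr\C B$ if and only if there is a bijection $F(A[\lambda])\to F(B[\lambda])$ for all large $\lambda$. This holds whenever there is a fibration $FA\to FB$.
\item For all large $\lambda$, every pathwise-embedding $f\colon FA\to FB$ factors as $Fp_B\circ j$ for an embedding $j\colon FA\emb F(B[\lambda])$.
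\end{enumerate}
In particular, $\equiv_\C$ and $\parr\C$ are transitive.
\end{thm}
\begin{proof}
Suppose that we have a span $FA\xleftarrow{f}Z\xrightarrow{g}FB$, with $f$ an open pathwise-embedding and $g$ a fibration. By Lemmas~\ref{l:cover} and~\ref{l:match}, for all large $\lambda$ there is a bijection $F(A[\lambda])\to F(B[\lambda])$, and there is an isomorphism if $g$ is a pathwise-embedding.

By Lemma~\ref{l:rlp}(3), a witness for $A\equiv_\C B$ is such a span. A witness for $A\parr\C B$ gives one by composing its two right-hand arrows. A fibration $FA\to FB$ gives one with $f=\id$. Conversely, if $h$ is an isomorphism, respectively a bijection, then by Lemma~\ref{l:strong} the diagram
\[
  FA\xleftarrow{Fp_A}F(A[\lambda])\xrightarrow{\ h\ }F(B[\lambda])\xrightarrow{Fp_B}FB
\]
witnesses $A\equiv_\C B$, respectively $A\parr\C B$. This proves (1) and (2). Transitivity follows by composing isomorphisms or bijections.

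For (3), let $\lambda\geq|\C A|$, and let $j$ correspond under~\eqref{eq:colour} to an injective colouring of $FA$. Then $j$ is injective. It is a pathwise-embedding because $Fp_B\circ j=f$ is one. Now apply Lemma~\ref{l:inj}.
\end{proof}

\section{FVM theorems for the full logic}\label{s:full}

In this section and the next, the $\C_i$ are concrete game comonads, and $\D$ is any comonad for which $\EM\D$ is a path category. We write $\vec A[\lambda]$ for $(A_i[\lambda])_i$, and $\vec p\colon\vec A[\lambda]\to\vec A$ for the family of projections.

We say that $H$ is \emph{blow-up invariant for $\rhd$} if $H(\vec A[\lambda])\rhd H(\vec A)$ and $H(\vec A)\rhd H(\vec A[\lambda])$ for all $\vec A$ and all $\lambda\geq1$. By~\eqref{eq:trivial}, this is a special case of the FVM theorem for each of our three relations. In practice invariance is witnessed by the projections themselves:
\begin{enumerate}
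\item[\textbf{(B)}] $FH(\vec p)\colon FH(\vec A[\lambda])\to FH(\vec A)$ is an open pathwise-embedding for all $\vec A$ and $\lambda\geq 1$.
\end{enumerate}

\begin{lem}\label{l:B}
Axiom \textup{(B)} implies blow-up invariance for $\equiv_\D$, for $\earr\D$ and, if $\EM\D$ is tree-like, for $\parr\D$. If $\D$ is a concrete game comonad and $H$ preserves strong surjections, then \textup{(B)} holds.
\end{lem}
\begin{proof}
The morphism $FH(\vec p)$, together with identities, witnesses all the required relations except $H(\vec A)\earr\D H(\vec A[\lambda])$. For this one, apply $FH$ to a section of $\vec p$. The result is a split monomorphism, hence an embedding. The second statement follows from Lemma~\ref{l:strong}.
\end{proof}

Although (B) does not mention a Kleisli law, it is exactly what makes the Kleisli lifting preserve open pathwise-embeddings. So this preservation property holds either for all Kleisli laws of $H$ or for none.

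\begin{prop}\label{p:smooth}
For any Kleisli law, $H'$ preserves open pathwise-embeddings if and only if \textup{(B)} holds.
\end{prop}
\begin{proof}
Necessity follows from $FH(\vec p)=H'(F\vec p)$ and Lemma~\ref{l:strong}. For sufficiency, let $f_i\colon FA_i\to FB_i$ be open pathwise-embeddings. By Theorem~\ref{t:normal}(3) there are a common $\lambda$ and embeddings $j_i$ with $f_i=Fp_{B_i}\circ j_i$. By Lemma~\ref{l:ext} there are $r_i\colon F(B_i[\lambda])\to FA_i$ with $r_i\circ j_i=\id$ and $f_i\circ r_i=Fp_{B_i}$.

Write $f$, $j$, $r$ and $p$ for the images under $H'$ of $\vec f$, $(j_i)_i$, $\vec r$ and $F\vec p$. Then $f=p\circ j$, $r\circ j=\id$ and $f\circ r=p$, and $p$ is an open pathwise-embedding by (B). If $e$ is a path embedding, then so is $j\circ e$, and hence so is $f\circ e=p\circ j\circ e$. Given a square $f\circ e=m\circ g$ with $e,m,g$ path embeddings, take a filler $d$ for $p\circ(j\circ e)=m\circ g$. Then $r\circ d$ is a filler for the given square.
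\end{proof}

We arrive at the main theorem.

\begin{thm}\label{t:full}
Let the $\C_i$ be concrete game comonads, let $\EM\D$ be a path category, and suppose that $H$ admits a Kleisli law.
\begin{enumerate}
\item If \textup{(B)} holds, then $H$ satisfies the FVM theorem for $\equiv$.
\item Suppose that $\equiv_\D$ is transitive, as it is for every concrete game comonad. Then $H$ satisfies the FVM theorem for $\equiv$ if and only if it is blow-up invariant for $\equiv_\D$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A_i\equiv_{\C_i}B_i$ for all $i$. By Theorem~\ref{t:normal}(1), there is one $\lambda$ with $A_i[\lambda]\ceq{\C_i}B_i[\lambda]$ for all $i$. The Kleisli lifting gives $FH(\vec A[\lambda])\cong FH(\vec B[\lambda])$. Under (B),
\[
  FH(\vec A)\longleftarrow FH(\vec A[\lambda])\cong FH(\vec B[\lambda])\longrightarrow FH(\vec B)
\]
is a span of open pathwise-embeddings, which proves (1). Under blow-up invariance we have
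\[
  H(\vec A)\equiv_\D H(\vec A[\lambda])\equiv_\D H(\vec B[\lambda])\equiv_\D H(\vec B),
\]
which proves sufficiency in (2). Necessity follows from~\eqref{eq:trivial}.
\end{proof}

\begin{rem}
For concrete $\C_i$, Theorem~\ref{t:full}(1) contains both Theorem~\ref{t:support} and \cite[Theorem~6.9]{JMS25}. Their hypotheses make $\lop(F\vec p)\cong FH(\vec p)$ an open pathwise-embedding, which is (B).

Note also that the proof of (2) uses the Kleisli law only through the FVM theorem for $\ceq{}$. So (2) holds for every operation on objects which preserves $\ceq{}$ on all structures, whether or not it is a functor.
\end{rem}

\begin{exa}[Counterexample]
A Kleisli law by itself is not enough. Let $H$ send a set $A$ to the structure on $A$ in which a binary symbol $E$ is interpreted as equality, and use $\mathbb E_2$ on both sides. The map $\kappa[a_1,\dots,a_n]=[a_n]$ is a natural homomorphism $\mathbb E_2H(A)\to H(\mathbb E_2A)$ commuting with the counits. Both sides of the comultiplication axiom send $[a_1,\dots,a_n]$ to $[[a_n]]$, so $\kappa$ is a Kleisli law. The functor $H$ preserves embeddings and surjections.

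However, for a singleton $A$, the sentence $\forall x\forall y\,E(x,y)$ holds in $H(A)$ and fails in $H(A[2])$. This sentence is positive and its negation is existential. So the FVM theorems for $\equiv$, $\earr{}$ and $\parr{}$ all fail.
\end{exa}

\section{FVM theorems for existential fragments}\label{s:exist}

By Theorem~\ref{t:normal}(3), it remains to understand how $H'$ acts on embeddings. We use the following condition, again on $H$ alone.
\begin{enumerate}
\item[\textbf{(E)}] $FH(\vec m)$ is a pathwise-embedding whenever all $m_i$ are embeddings of structures.
\end{enumerate}
By Lemma~\ref{l:strong}, it holds if $\D$ is a concrete game comonad and $H$ preserves embeddings.

\begin{lem}\label{l:emb}
Assume \textup{(E)}. For any Kleisli law and any embeddings $m_i\colon FA_i\emb FB_i$, the morphism $H'(\vec m)$ is a pathwise-embedding.
\end{lem}
\begin{proof}
The coextension $\kappa_{\vec A}^*\colon FH(\vec A)\to FH(\C\vec A)$ satisfies $FH(\vec\eps)\circ\kappa_{\vec A}^*=(H(\vec\eps)\circ\kappa_{\vec A})^*=\id$, so it is an embedding. We also have
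\[
  \kappa_{\vec B}^*\circ H'(\vec m)=FH(U\vec m)\circ\kappa_{\vec A}^* ,
\]
since both sides are coalgebra morphisms into a cofree coalgebra, and their composites with $\eps$ agree by~\eqref{eq:kl}. The right-hand side is a pathwise-embedding by (E). So for any path embedding $e$, the composite $\kappa_{\vec B}^*\circ H'(\vec m)\circ e$ is an embedding, and therefore so is $H'(\vec m)\circ e$.
\end{proof}

\begin{thm}\label{t:exist}
Let the $\C_i$ be concrete game comonads and let $\EM\D$ be a path category. Suppose that $H$ admits a Kleisli law and satisfies \textup{(E)}. Then $H$ satisfies the FVM theorem for $\earr{}$ if and only if it is blow-up invariant for $\earr\D$.
\end{thm}
\begin{proof}
Necessity follows from~\eqref{eq:trivial}. Conversely, let $A_i\earr{\C_i}B_i$ for all $i$. Theorem~\ref{t:normal}(3) gives embeddings $FA_i\emb F(B_i[\lambda])$ for a common $\lambda$. By Lemma~\ref{l:emb} and invariance,
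\[
  H(\vec A)\earr\D H(\vec B[\lambda])\earr\D H(\vec B).
\]
Pathwise-embeddings compose, so $H(\vec A)\earr\D H(\vec B)$.
\end{proof}

\section{FVM theorems for positive fragments}\label{s:pos}

The difficulty with a bijection is that its inverse function is usually not a homomorphism, so $H$ cannot be applied to it. We get around this by deleting relations from the domain of the inverse until it becomes one.

\subsection{Frames}
A \emph{frame} of a structure $B$, for a concrete game comonad, is a homomorphism $b_B\colon B^\circ\to B$ such that $Fb_B$ is a bijection which factors through every bijection $FA\to FB$. The comonad \emph{has frames} if a frame is given for every $B$.

\begin{exa}\label{ex:frames}
For $\Ek$ and $\Pk$, let $B^\circ$ be $B$ with all relations made empty. For $\Mk$, make only the unary relations empty. In each case $b_B$ is the identity function, and so is $Fb_B$.

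Let $h\colon FA\to FB$ be a bijection. Its inverse function preserves roots, the parent--child relation and pebbles. For $\Mk$ it also preserves the binary relations, because exactly one of them holds between a parent and a child. So it is a coalgebra morphism $r\colon FB^\circ\to FA$, and $h\circ r=Fb_B$.
\end{exa}

Suppose that the $\C_i$ have frames and that $\EM\D$ is tree-like. Write $\vec b$ for the family of frames of $\vec B$. The counterpart of (E) is the following.
\begin{enumerate}
\item[\textbf{(P)}] $FH(\vec b)$ is a fibration for all $\vec B$.
\end{enumerate}
If $\D$ is $\Ek$ or $\Pk$, then $F$ sends surjections to fibrations, since the children of a word are its extensions by one letter. So for such $\D$, and the frames of Example~\ref{ex:frames}, axiom (P) holds whenever $H$ preserves surjections.

\begin{prop}\label{p:fib}
For any Kleisli law, $H'$ sends families of bijections to fibrations if and only if \textup{(P)} holds. It preserves bijections if and only if every $FH(\vec b)$ is a bijection.
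\end{prop}
\begin{proof}
Necessity follows in both cases from $FH(\vec b)=H'(F\vec b)$. Assume (P), and let $h_i\colon FA_i\to FB_i$ be bijections. Choose $r_i$ with $h_i\circ r_i=Fb_{B_i}$. Then
\[
  H'(\vec h)\circ H'(\vec r)=FH(\vec b).
\]
The right-hand side is surjective on nodes, and hence so is $H'(\vec h)$. This applies to every family of bijections between cofree coalgebras. The $r_i$ form such a family, because $h_i$ and $Fb_{B_i}$ are bijections. Therefore $H'(\vec r)$ is surjective on nodes as well.

Let $x$ be a node of $FH(\vec A)$, and let $y'$ be a child of $H'(\vec h)(x)$. Write $x=H'(\vec r)(w)$. By (P), some $w'\in\ch(w)$ is sent to $y'$ by $FH(\vec b)$. Then $H'(\vec r)(w')$ is a child of $x$ which is sent to $y'$. So $H'(\vec h)$ is a fibration.

If $FH(\vec b)$ is moreover injective on nodes, then so is $H'(\vec h)$, again because $H'(\vec r)$ is surjective on nodes.
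\end{proof}

\begin{thm}\label{t:positive}
Let the $\C_i$ and $\D$ be concrete game comonads, where the $\C_i$ have frames. Suppose that $H$ admits a Kleisli law and satisfies \textup{(P)}. Then $H$ satisfies the FVM theorem for $\parr{}$ if and only if it is blow-up invariant for $\parr\D$.
\end{thm}
\begin{proof}
Necessity follows from~\eqref{eq:trivial}. Conversely, let $A_i\parr{\C_i}B_i$ for all $i$. Theorem~\ref{t:normal}(2) gives bijections $F(A_i[\lambda])\to F(B_i[\lambda])$ for a common $\lambda$. By Proposition~\ref{p:fib}, there is a fibration $FH(\vec A[\lambda])\to FH(\vec B[\lambda])$. By invariance and Theorem~\ref{t:normal}(2) for $\D$,
\[
  H(\vec A)\parr\D H(\vec A[\lambda])\parr\D H(\vec B[\lambda])\parr\D H(\vec B),
\]
and $\parr\D$ is transitive.
\end{proof}

Theorem~\ref{t:main} now follows from Theorems~\ref{t:full}(2), \ref{t:exist} and~\ref{t:positive}, the observations made after (E) and (P), and Lemma~\ref{l:B}.

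\subsection{Bijections over arbitrary base categories}
Remark~7.2 of~\cite{JMS25} asks when a functor between arboreal categories of coalgebras preserves bijections. For the lifting $\lop$ we can answer this without reference to elements. Call a morphism $w$ of the base category a \emph{$\C$-bijection} if $Fw$ is a bijection in $\EM\C$.

\begin{thm}\label{t:bij}
Suppose that $\EM{\C_i}$ and $\EM\D$ are tree-like, and that each $FU\colon\EM{\C_i}\to\EM{\C_i}$ preserves bijections. Suppose also that $\EM\D$ has equalisers and that its morphisms between paths are monic. Then, for any Kleisli law, the following are equivalent.
\begin{enumerate}
\item $\lop$ preserves bijections.
\item $H(\vec w)$ is a $\D$-bijection whenever each $w_i$ is a $\C_i$-bijection.
\end{enumerate}
If they hold and the law satisfies \textup{(S)}, then $H$ satisfies the FVM theorem for $\parr{}$.
\end{thm}
\begin{proof}
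That (1) implies (2) follows from the natural isomorphism $\lop(F\vec A)\cong FH(\vec A)$. Assume (2), and let $h_i\colon X_i\to Y_i$ be bijections. Both $Uh_i$ and $\C_iUh_i=UFUh_i$ are $\C_i$-bijections. Hence $a=FH(U\vec h)$ and $c=FH(\C U\vec h)$ are bijections.

We first show that $c\circ u=c\circ v$ implies $u=v$ when $u,v$ are defined on a path. Write $u=e_x\circ q$ and $v=e_{x'}\circ q'$ with $q,q'$ quotients. By uniqueness of factorisations $c(x)=c(x')$, so $x=x'$. Then $c_x\circ q=c_x\circ q'$, and $c_x$ is monic, so $q=q'$.

Put $h=\lop(\vec h)$, so that $\iota_{\vec Y}\circ h=a\circ\iota_{\vec X}$. As $a$ and the embedding $\iota_{\vec X}$ are injective on nodes, so is $h$. For surjectivity, take a node $y$ of $\lop(\vec Y)$, and let $z$ be the node with $a(z)=\iota_{\vec Y}(y)$. Then $a\circ e_z$ factors through $\iota_{\vec Y}$, so it equalises the parallel pair for $\vec Y$ in Proposition~\ref{p:lift}(1). Let $t,t'$ be the pair for $\vec X$. Naturality of the two pairs gives $c\circ t\circ e_z=c\circ t'\circ e_z$, and hence $t\circ e_z=t'\circ e_z$. So $e_z$ factors through $\iota_{\vec X}$, necessarily by a path embedding. If $x$ is the node which this embedding represents, then $\iota_{\vec Y}(h(x))=a(z)=\iota_{\vec Y}(y)$. Thus $h(x)=y$.

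For the last statement, apply $\lop$ to diagrams witnessing $A_i\parr{\C_i}B_i$, and use (1) together with Theorem~\ref{t:support}.
\end{proof}

The assumption on $FU$ holds for $\Ek$ and $\Pk$, which preserve bijective homomorphisms. It holds for $\Mk$ because that comonad is idempotent.

\section{FVM theorems for transitive closure and reduced products}\label{s:apps}

\subsection{Transitive closure and relativisation}

\begin{exa}\label{ex:tc}
Let $E\in\sigma$ be binary, and let $H\colon\Rel\to\Rel$ replace $E$ by its transitive closure. We claim that, for $k\geq3$, the identity function is a Kleisli law $\Pk H(A)\to H(\Pk A)$. Naturality and the two axioms are trivial, so we only have to show that it preserves $E$.

Let $E(s,t)$ hold in $\Pk H(A)$, with a walk $\eps(s)=a_0,a_1,\dots,a_n=\eps(t)$ in $A$. If $n=1$, then $E(s,t)$ holds in $\Pk A$. Otherwise, let $q_0$ and $q$ be the last pebbles of $s$ and $t$. As $k\geq 3$, we can choose pebbles $q_l\notin\{q_{l-1},q\}$ for $1\le l<n$. Let $u_l$ be the longer of $s$ and $t$, followed by $(q_1,a_1),\dots,(q_l,a_l)$. Then $s,u_1,\dots,u_{n-1},t$ is a walk in $\Pk A$, which proves the claim.

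The functor $H$ preserves surjections. It preserves strong surjections, since walks lift along them with prescribed endpoints. By Theorem~\ref{t:main}, $H$ satisfies the FVM theorems for $\equiv_{\Pk}$ and $\parr{\Pk}$.

On the other hand, a loopless vertex embeds in a directed $2$-cycle, whose transitive closure has a loop at every vertex. So $H$ does not preserve embeddings, and \cite[Theorem~6.9]{JMS25} does not apply for any Kleisli law. The same pair refutes the FVM theorem for $\earr{\Pk}$. Hence (E) cannot be omitted from Theorem~\ref{t:exist}.
\end{exa}

\begin{exa}[Counterexample]
Let $\sigma$ consist of a unary symbol $S$, and let $H(A)$ be the substructure induced on $S^A$. The inclusion $\Ek H(A)\to H(\Ek A)$ is a Kleisli law, and $H$ preserves embeddings and strong surjections. So the FVM theorems for $\equiv$ and $\earr{}$ hold.

Let $A$ and $B$ be singletons with $S^A=\emptyset$ and $S^B=B$. There is a bijection $FA\to FB$, so $A\parr{\Ek}B$. But $H(A)$ is empty and $H(B)$ is not, so $H(A)\parr{\Ek}H(B)$ fails by Theorem~\ref{t:normal}(2). Hence (P) cannot be omitted from Theorem~\ref{t:positive}.
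\end{exa}

\subsection{Reduced products and Boolean powers}
Section~8 of~\cite{JMS25} proves FVM theorems for products, uniformly in the comonad. We extend them to directed colimits of products.

Let $(X_d)_d$ be an inverse system of sets over a directed poset, with maps $\ell_d\colon X_d\to I$ commuting with the transition maps $X_{d'}\to X_d$. Precomposition with the transition maps turns the products below into a directed system, and we put
\begin{equation}\label{eq:red}
  H_d(\vec A)=\prod_{x\in X_d}A_{\ell_d(x)},
  \qquad\qquad
  H(\vec A)=\colim_d H_d(\vec A).
\end{equation}
If the $X_d$ are the members of a filter on $I$, then $H$ is the reduced product. If $I$ is a singleton and the $X_d$ are the finite partitions of unity in a Boolean algebra, then $H$ is the bounded Boolean power. For first-order logic, composition theorems for these operations are classical~\cite{FV59,FMS62}. The point of the next result is its uniformity in the logic.

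\begin{thm}\label{t:reduced}
Let $\C$ be a concrete game comonad preserving directed colimits. Every operation of the form~\eqref{eq:red} satisfies the FVM theorems for $\ceq\C$, $\equiv_\C$ and $\earr\C$. The comonads $\Ek$, $\Pk$ and $\Mk$ preserve directed colimits, and for them the FVM theorem for $\parr\C$ holds as well.
\end{thm}
\begin{proof}
The morphisms $\kappa^d\colon\C H_d(\vec A)\to H_d(\C\vec A)$ whose components are $\C(\pi_x)$, for the projections $\pi_x$, form a Kleisli law \cite[Lemma~8.2]{JMS25}. Composing with projections shows that they commute with the maps of the directed system. Let $\gamma_d\colon H_d\Rightarrow H$ be the colimit cocone. As $\C$ preserves the colimit, there is a unique natural $\kappa$ with $\kappa\circ\C(\gamma_d)=\gamma_d\circ\kappa^d$. The two axioms may be checked after precomposing with $\C(\gamma_d)$:
\begin{gather*}
  H(\vec\eps)\circ\kappa\circ\C(\gamma_d)=\gamma_d\circ H_d(\vec\eps)\circ\kappa^d=\gamma_d\circ\eps=\eps\circ\C(\gamma_d),\\
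  H(\vec\delta)\circ\kappa\circ\C(\gamma_d)=\gamma_d\circ\kappa^d\circ\C(\kappa^d)\circ\delta=\kappa\circ\C(\kappa)\circ\delta\circ\C(\gamma_d).
\end{gather*}
So $\kappa$ is a Kleisli law.

A relation holds in a product when it holds in all coordinates, and in a directed colimit when it holds at some stage. Hence $H$ preserves strong homomorphisms. It also preserves injections and surjections. The first statement now follows from Section~\ref{s:laws} and Theorem~\ref{t:main}.

Each element and each related tuple of $\Ek A$, $\Pk A$ or $\Mk A$ involves only finitely many elements and related tuples of $A$. So these comonads preserve directed colimits. The positive case for $\Ek$ and $\Pk$ is Theorem~\ref{t:main}(3). For $\Mk$, the map $H(\vec b)$ is bijective and reflects the binary relations, because~\eqref{eq:red} is computed one relation at a time. Thus $FH(\vec b)$ is a bijection, and Theorem~\ref{t:positive} applies.
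\end{proof}

\begin{exa}
Consider $\Ek$ and the reduced product over the cofinite filter on $\mathbb N$. We claim that (S2$'$) fails for every Kleisli law. If all $A_i$ are non-empty, Proposition~\ref{p:lift} gives a heteromorphism from a non-empty path to $F\vec A$. Suppose that it has a minimal decomposition through paths $P_i$. Replacing a single $P_i$ by the empty path does not change the reduced product, so it yields another decomposition. By minimality every $P_i$ is empty. Then the reduced product of the $P_i$ is empty, and a map from a non-empty path cannot factor through it.
\end{exa}

\begin{rem}[Equality]\label{r:equality}
Logic with equality is obtained by expanding each structure with a binary symbol interpreted as the diagonal. If an operation on the expanded signature commutes with this expansion, then restricting its FVM theorems to expanded structures gives FVM theorems with equality, as in \cite[Theorem~9.1]{JMS25}. Transitive closure and the operations~\eqref{eq:red} commute with the expansion. So the FVM theorems of Example~\ref{ex:tc}, and those of Theorem~\ref{t:reduced} for $\Ek$ and $\Pk$, hold with equality too.
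\end{rem}

\section{Conclusion}

For concrete game comonads, back-and-forth equivalence is the equivalence relation generated by Kleisli isomorphism and blow-ups. A Kleisli law takes care of the first, so invariance under the second is all that separates an FVM theorem for counting logic from one for the full logic. The existential and positive fragments follow once the operation also respects embeddings and surjections, respectively.

Our results have three limits. First, the exact criteria concern FVM theorems over all structures. They remain sufficient for finite structures, but we do not claim that they are necessary there. Second, they require morphisms between paths to be injective, and for arboreal categories without this property we only have the sufficient condition of Theorem~\ref{t:support}. Third, the index set carries no varying structure, so the full generality of the theorem of Feferman and Vaught~\cite{FV59} is still outside the comonadic account.

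\end{document}
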